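\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\Vg}{V_{\rm g}}
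\newcommand{\Vw}{V_{\rm w}}
\newcommand{\curl}{{\rm curl}_h}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}
\allowdisplaybreaks

\title{\textsc{\Large\textbf{The optimal rate in the quasi-geostrophic limit\\ of rotating capillary fluids}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We consider the Navier-Stokes-Korteweg system with Coriolis force in an infinite slab, with Mach and Rossby numbers equal to $\veps$ and with ill-prepared data of bounded energy and BD entropy. We prove that weak solutions stay within distance $C\veps^{1/4}$ of the solution of a $2$-D quasi-geostrophic equation, in the local space-time $L^2$ norm, and that the exponent $1/4$ cannot be improved. The estimate holds for every adiabatic exponent $\g\geq1$, and it is uniform in the capillarity coefficient $\ka\in\,]0,1]$. This sharpens and extends a theorem of Fanelli, who obtained convergence along subsequences and without a rate, for $\ka=\veps^{2\alpha}$ with either $0<\alpha\leq1$ and $\g=2$, or $\alpha=0$ and $1<\g\leq2$. The proof combines local smoothing estimates for inertial waves, a duality argument, and the fact that weak solutions can always be renormalized.}

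\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35B40, 76U05 (secondary).}

\paragraph*{Keywords:}{\small Navier-Stokes-Korteweg system; fast rotation; quasi-geostrophic equation; optimal convergence rate; local smoothing; renormalized solutions.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper deals with the rotating Navier-Stokes-Korteweg system
\begin{equation}\label{eq:NSK}
\begin{cases}
\d_t\rho+\div(\rho u)=0\\[1ex]
\d_t(\rho u)+\div(\rho u\otimes u)+\dfrac{1}{\veps^2}\nabla P(\rho)+\dfrac1\veps\,e^3\times\rho u-\nu\,\div(\rho Du)-\dfrac{\ka}{\veps^2}\,\rho\nabla\Delta\rho=0
\end{cases}
\end{equation}
in the slab $\R^2\times\,]0,1[\,$, with complete slip conditions for the velocity $u$ and Neumann conditions for the density $\rho\geq0$. Here $Du$ is the symmetric part of $\nabla u$, the pressure is $P(\rho)=\rho^\g/\g$, the viscosity $\nu>0$ is fixed, and $\ka>0$ is the capillarity coefficient. The Mach and Rossby numbers are both equal to $\veps$. When $\veps$ is small, one expects the flow to be the sum of a horizontal geostrophic motion and of fast waves which disperse. We want to know how accurate this description is, and for which $\g$ and $\ka$ it is valid.

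For the incompressible theory of rotating fluids we refer to the book \cite{CDGG}. For barotropic fluids with constant viscosity and ill-prepared data, Feireisl, Gallagher and Novotn\'y \cite{FGN} proved convergence to the viscous quasi-geostrophic equation by means of the RAGE theorem; the centrifugal force and a vanishing viscosity were added in \cite{FGGN} and \cite{FN} respectively. With density-dependent viscosity and capillarity, the limit was justified in two dimensions and for well-prepared data by Bresch and Desjardins \cite{BD} and by J\"ungel, Lin and Wu \cite{JLW}.

The work closest to ours is that of Fanelli \cite{F}. He considered system \eqref{eq:NSK} with $\ka=\veps^{2\alpha}$, ill-prepared data, and weak solutions in the sense of Bresch, Desjardins and Lin \cite{BDL}. He proved that a subsequence converges in $L^2_{\rm loc}$ to a solution of a quasi-geostrophic equation, in the two cases
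\begin{equation}\label{eq:old}
0<\alpha\leq1\ \mbox{ and }\ \g=2\,,\qquad\qquad \alpha=0\ \mbox{ and }\ 1<\g\leq2\,.
\end{equation}
His proof relies on the RAGE theorem and on compactness, so it gives no rate. Later he treated a variable rotation axis, in presence of a cold pressure \cite{F2}. Yu, Su and Lu \cite{YSL} have studied strong solutions of a non-isentropic variant with vanishing viscosity, for $\alpha\in\{0,1\}$. Rates of convergence for ill-prepared data are known in the whole space, through Strichartz estimates: see Fujii, Li and Mu \cite{FLM} for smooth solutions of the compressible Euler system, and Charve \cite{C} for incompressible fluids. Without rotation, a low Mach number limit with degenerate viscosity and no capillarity is obtained in \cite{CFLZ}, as long as the limit is a strong solution. We are not aware of any rate for weak solutions of \eqref{eq:NSK}.

\medbreak
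Here we prove that, for all $\g\geq1$ and all $\ka\in\,]0,1]$, the local $L^2$ distance between a weak solution and the quasi-geostrophic flow is $O(\veps^{1/4})$; see Theorem \ref{th:rate}. No relation between $\ka$ and $\veps$ is needed, and only the energy and the BD entropy of the data have to be bounded. In particular the restrictions \eqref{eq:old} disappear, and so does the extraction of a subsequence. Theorem \ref{th:sharp} shows that the exponent is optimal, already for the data considered in \cite{F}.

The value $1/4$ has a simple explanation. An inertial wave of frequency $M$ may need a time $\veps M^2$ to leave a region of unit size, whereas viscosity damps it in a time $M^{-2}$. Its contribution to the square of the local $L^2$ norm is the smaller of these two times, and this is largest for $M=\veps^{-1/4}$.

To turn this into a proof we meet three difficulties. The first one is that the viscosity degenerates in vacuum. When $\ka\geq\veps^2$, capillarity keeps $\rho$ uniformly close to $1$ outside a set of times of measure $O(\veps)$. For smaller $\ka$ this argument breaks down, and we truncate the velocity at the speed of sound $1/\veps$. Renormalization in the velocity was introduced by Lacroix-Violet and Vasseur \cite{LV}, and adapted to Korteweg fluids by Antonelli and Spirito \cite{AS}, in order to construct solutions. We show that it holds for \emph{every} weak solution in our class. A moment estimate, in the spirit of Lions and Perthame \cite{LP}, then proves that the discarded part of the flow carries little energy.

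The second difficulty concerns the waves. We replace the RAGE theorem by local smoothing estimates of Kato type (see \cite{K}, \cite{CS}, and \cite{Fe} for their use in low Mach number limits). In three dimensions the convective term is too rough to be handled by them alone without a logarithmic loss, which we remove by a dispersive estimate.

Finally, the waves are small only locally in space, while they force the geostrophic motion everywhere. We compare the latter with the limit flow by duality, as in the uniqueness proof of Lions and Masmoudi \cite{LM}, and we estimate the forcing cell by cell.

\medbreak
The paper is organized as follows. Section \ref{s:results} contains the definitions and the statements, and Section \ref{s:bounds} the uniform bounds. In Section \ref{s:reduction} we reduce \eqref{eq:NSK} to a semilinear system with small remainders. The waves are studied in Section \ref{s:waves} and the geostrophic part in Section \ref{s:limit}. Optimality is proved in Section \ref{s:sharp}, and the renormalization property in the appendix.

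%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypotheses and main results}\label{s:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Setting and notations}

Throughout, $\g\geq1$, $\nu>0$ and $T>0$ are fixed, while $\veps$ and $\ka$ range over $]0,1]$.

As in \cite{FGN} and \cite{F}, we encode the boundary conditions by reflection. Thus we work in $\Omega=\R^2\times\T$, where $\T=\R/2\Z$ has total measure $1$, with \emph{symmetric} unknowns: scalars and horizontal components of vectors are even in $x^3$, and vertical components are odd. We write $x=(x^h,x^3)$, $v=(v^h,v^3)$, $(v^h)^\perp=(-v^2,v^1)$, $\nabla_h^\perp=(-\d_2,\d_1)$ and $\curl v=\d_1v^2-\d_2v^1$. Functions on $\R^2$ are identified with functions on $\Omega$ which do not depend on $x^3$. The symmetrized tensor product is denoted by $\odot$, and $\lan v\ran=(1+|v|^2)^{1/2}$.

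We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $L^p_T(Y)$ for $L^p(]0,T[\,;Y)$. A \emph{cell} is a set $Q=Q^h\times\T$, where $Q^h$ is a translate of $[0,1]^2$. Errors will be measured in the uniformly local norm
$$
\|g\|_{\ul}\,:=\,\sup_{Q}\,\|g\|_{L^2(]0,T[\,\times Q)}\,.
$$
Let $h$ be defined by $h''(\rho)=\rho^{\g-2}$ and $h(1)=h'(1)=0$, so that
\begin{equation}\label{eq:P-h}
P(\rho)-P(1)\,=\,(\rho-1)+(\g-1)\,h(\rho)\,.
\end{equation}
The energy and the BD entropy are
$$
E[\rho,u]=\int_\Omega\Bigl(\frac{h(\rho)}{\veps^2}+\frac12\rho|u|^2+\frac{\ka}{2\veps^2}|\nabla\rho|^2\Bigr)dx\,,\qquad F[\rho]=2\nu^2\int_\Omega|\nabla\sqrt\rho|^2\,dx\,.
$$
We always set $r:=(\rho-1)/\veps$.

\subsection{Weak solutions}

With the notations
$$
\Sigma:=\nu\rho Du+\frac{\ka}{\veps^2}\,\rho\Delta\rho\ \Id\,,\qquad
f:=\frac1{\veps^2}\nabla P(\rho)+\frac1\veps\,e^3\times\rho u+\frac{\ka}{\veps^2}\,\Delta\rho\,\nabla\rho\,,
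$$
the momentum equation, multiplied by a function $\beta=\beta(\rho)$, reads
\begin{equation}\label{eq:beta}
\d_t(\beta\rho u)+\div(\beta\rho u\otimes u)+\rho^2\beta'\,u\,\div u+\beta f\,=\,\div(\beta\Sigma)-\beta'\,\Sigma\nabla\rho\,.
\end{equation}
The weak formulation of \cite{BDL} and \cite{F} is the case $\beta(\rho)=\rho$.

Our densities satisfy $\rho(t)-1\in H^2(\Omega)$ for almost every $t$. Then $\{\rho(t)>0\}$ is open, and derivatives of $u(t)$ are understood as distributions on this set; $u$ and its derivatives are set equal to $0$ on its complement. We measure the dissipation by the function $\dd=\dd(t)\geq1$ given by
$$
\dd^2:=1+\int_\Omega\Bigl(\rho|\mathbb Du|^2+\frac{\rho^{\g-1}}{\veps^2}|\nabla\sqrt\rho|^2+\frac{\ka}{\veps^2}|\nabla^2\rho|^2\Bigr)dx\,,\qquad
\mathbb Du:=\begin{cases}Du&\mbox{if }\ka\geq\veps^2,\\ \nabla u&\mbox{if }\ka<\veps^2.\end{cases}
$$

\begin{defin}\label{d:weak}
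Let $K>0$, and let $(\rho_0,u_0)$ be symmetric data with $\rho_0\geq0$ and $E[\rho_0,u_0]+F[\rho_0]\leq K$. A symmetric pair $(\rho,u)$ is a \emph{weak solution of \eqref{eq:NSK} with bound $K$} if:
\begin{itemize}
\item[(i)] $\rho\geq0$ and $\rho-1\in L^\infty_T(H^1)\cap L^2_T(H^2)$;
\item[(ii)] the mass equation, and equation \eqref{eq:beta} with $\beta(\rho)=\rho$, hold against test functions in $\mc D([0,T[\,\times\Omega)$, with initial values $\rho_0$ and $\rho_0^2u_0$ respectively;
\item[(iii)] $E[\rho,u](t)+F[\rho](t)\leq K$ for almost every $t\in\,]0,T[\,$, and $\int_0^T\dd^2\,dt\leq K$.
\end{itemize}
\end{defin}

\begin{rem}\label{r:def}
The families of solutions in \cite[Theorems 2.4 and 2.6]{F} have $\ka\geq\veps^2$, and they satisfy this definition with $K$ independent of $\veps$. As in \cite[Definition 2.2]{F}, the a priori bounds are part of the notion of solution. Proposition \ref{p:BD} shows that the energy and BD entropy inequalities yield (iii) uniformly in $\veps$ and $\ka$, for every $\g\geq1$. Our results apply to all such solutions; we do not address their construction, for which we refer to \cite{BDL}, \cite[Subsection 2.2]{F} and \cite{AS}.
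\end{rem}

\subsection{Statement of the results}

For $\ka\in[0,1]$, let $L_\ka:=(\Id-\ka\Delta_h)^{-1}-\Delta_h$. Its symbol lies between $\lan\xi\ran^2/2$ and $\lan\xi\ran^2$. The limit model is the quasi-geostrophic equation on $\R^2$
\begin{equation}\label{eq:QG}
\d_tL_\ka\psi+\nabla_h^\perp\psi\cdot\nabla_hL_\ka\psi+\frac\nu2\,\Delta_h^2\psi=0\,.
\end{equation}
Its transport term is understood as $-\mc N_\ka(\psi,\psi)$, where
$$
\lan\mc N_\ka(\psi_1,\psi_2),\vphi\ran:=\int_{\R^2}\bigl(\nabla^\perp_h\psi_1\odot\nabla_h^\perp\psi_2+\ka\,\nabla_hr_1\odot\nabla_hr_2\bigr):\nabla_h\nabla^\perp_h\vphi\,,\qquad r_j=(\Id-\ka\Delta_h)^{-1}\psi_j\,.
$$
For smooth $\psi$ the two expressions agree, by integration by parts. By Lemma \ref{l:QG}, for any initial value of $L_\ka\psi$ in $H^{-1}(\R^2)$ there is a unique solution $\psi\in\mc C([0,T];H^1)\cap L^2_T(H^2)$.

To the data $(\rho_0,u_0)$ we associate the initial potential vorticity
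$$
q_0\,:=\,\int_\T\Bigl(\frac2\veps\bigl(\sqrt{\rho_0}-1\bigr)-\curl\bigl(\sqrt{\rho_0}\,u_0\bigr)\Bigr)dx^3\,.
$$
Since $(\sqrt\rho-1)^2\leq Ch(\rho)$, its $H^{-1}$ norm is controlled by the initial energy.

\begin{thm}\label{th:rate}
Let $\g\geq1$ and $\veps,\ka\in\,]0,1]$, and let $(\rho,u)$ be a weak solution of \eqref{eq:NSK} with bound $K$. Given $\ka_0\in[0,1]$ and $\bar q_0\in H^{-1}(\R^2)$, let $\bar\psi$ be the solution of \eqref{eq:QG} with parameter $\ka_0$ such that $L_{\ka_0}\bar\psi(0)=\bar q_0$, and set
$$
\bar r:=(\Id-\ka_0\Delta_h)^{-1}\bar\psi\,,\qquad\qquad\bar u:=(\nabla_h^\perp\bar\psi,0)\,.
$$
Then
\begin{equation}\label{est:main}
\Bigl\|\frac{\rho-1}\veps-\bar r\Bigr\|_\ul+\bigl\|\sqrt\rho\,u-\bar u\bigr\|_\ul\,\leq\,C\Bigl(\veps^{1/4}+|\ka-\ka_0|+\|q_0-\bar q_0\|_{H^{-2}}\Bigr),
\end{equation}
where $C$ depends only on $\g$, $\nu$, $T$, $K$ and an upper bound for $\|\bar q_0\|_{H^{-1}}$. In particular, for $\ka_0=\ka$ and $\bar q_0=q_0$ the error is at most $C(\g,\nu,T,K)\,\veps^{1/4}$.
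\end{thm}

For weakly convergent data we deduce the following statement.

\begin{coroll}\label{c:conv}
Let $\g\geq1$, and let $(\rho_\veps,u_\veps)_\veps$ be weak solutions with a common bound $K$ and capillarity coefficients $\ka_\veps\in\,]0,1]$. Assume that, as $\veps\to0$, we have $\ka_\veps\to\ka_0$ and the initial potential vorticities converge weakly in $H^{-1}$ to some $\bar q_0$. Then the whole family $\bigl((\rho_\veps-1)/\veps,\sqrt{\rho_\veps}\,u_\veps\bigr)$ converges to $(\bar r,\bar u)$ in $L^2_T(L^2_{\rm loc})$.
\end{coroll}

The exponent $1/4$ is the best possible one, even for a datum which does not depend on $\veps$.

\begin{thm}\label{th:sharp}
Fix a cell $Q$ and a real function $a\not\equiv0$ in $\mc D(\R^2)$, supported in $Q^h$. Let $j$ be the integer such that $2^j\leq\veps^{-1/4}<2^{j+1}$. Take $\rho_0=1$, and either
$$
{\rm(A)}\quad u_0=a(x^h)\cos(2^j\pi x^3)\,e^1\qquad\mbox{or}\qquad{\rm(B)}\quad u_0=a(x^h)\sum_{n\geq1}\frac{\cos(2^n\pi x^3)}{n}\,e^1\,.
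$$
In both cases $q_0=0$, so the corresponding quasi-geostrophic flow is zero. There exist $c_0,\veps_0>0$, depending only on $\g,\nu,T,K$ and $a$, such that, for $\veps\leq\veps_0$ and $\ka\in\,]0,1]$, every weak solution with bound $K$ issued from these data satisfies
$$
\|\sqrt\rho\,u\|_{L^2(]0,T[\,\times Q)}\,\geq\,\begin{cases}c_0\,\veps^{1/4}&\mbox{in case {\rm(A)}},\\ c_0\,\veps^{1/4}\,|\log\veps|^{-2}&\mbox{in case {\rm(B)}}.\end{cases}
$$
\end{thm}

\begin{rem}\label{r:comments}
\begin{itemize}
\item[(i)] For $\ka=\veps^{2\alpha}$, with any $\alpha>0$, the rate of convergence to the classical equation ($\ka_0=0$, $\bar q_0=q_0$) is $\veps^{\min\{1/4,\,2\alpha\}}$. This is optimal for every $\alpha$: see Remark \ref{r:kappa}.
\item[(ii)] For the data of \cite{F}, whose weak limits we denote by $(r_0,u_0)$, Corollary \ref{c:conv} applies with $\bar q_0=\int_\T(r_0-\curl u_0)\,dx^3$. Written in terms of $\bar r$, equation \eqref{eq:QG} with $\ka_0=0$ and $\ka_0=1$ gives the two limit equations of that paper. Two signs differ from the printed ones: that of the vorticity in the initial datum, and that of the transport term for $\ka_0=0$. Ours come out of the computation in Subsection \ref{ss:residual}.
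\item[(iii)] The value $\ka=0$ is not covered. Positivity of $\ka$ is used, in a purely qualitative way, to prove Proposition \ref{p:renorm}.
\end{itemize}
\end{rem}

From now on, $A\lesssim B$ means $A\leq CB$ with $C$ as in Theorem \ref{th:rate}, and ``bounded'' means bounded by such a constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform bounds and renormalization}\label{s:bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We shall use repeatedly that $h(\rho)$ is comparable to $(\rho-1)^2$ on $[0,2]$, and that $h(\rho)\gtrsim1+\rho^\g$ for $|\rho-1|\geq1/8$. We shall also use the inequalities $\|g\|_6\lesssim\|g\|_{H^1}$ and $\|g\|^2_\infty\lesssim\|g\|_{H^1}\|g\|_{H^2}$.

\subsection{The BD entropy for a general adiabatic exponent}

Let $Au:=\nabla u-Du$ and $K_0:=E[\rho_0,u_0]+F[\rho_0]$. Smooth solutions of \eqref{eq:NSK} satisfy
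\begin{gather}
E[\rho,u](t)+\nu\int_0^t\!\!\int_\Omega\rho|Du|^2\leq K_0\,,\label{est:E}\\
\begin{split}
\frac12\int_\Omega\bigl|\sqrt\rho\,u+2\nu\nabla\sqrt\rho\bigr|^2(t)+\nu\int_0^t\!\!\int_\Omega\Bigl(\rho|Au|^2&+\frac{4\rho^{\g-1}}{\veps^2}|\nabla\sqrt\rho|^2+\frac\ka{\veps^2}|\nabla^2\rho|^2\Bigr)\\
&\leq CK_0+\frac\nu\veps\Bigl|\int_0^t\!\!\int_\Omega(e^3\times u)\cdot\nabla\rho\Bigr|\,.
\end{split}\label{est:BD}
\end{gather}
This is the computation of \cite{BDL}, as presented in \cite[Propositions 3.1 and 3.2]{F}; one only has to keep the negative term in $\nabla u:{}^t\nabla u=|Du|^2-|Au|^2$. The Coriolis term in \eqref{est:BD} is the reason for the condition $\g=2$ in \cite{F}. It can be controlled for every $\g$.

\begin{prop}\label{p:BD}
Let $\g\geq1$, and let $(\rho,u)$ satisfy Definition \ref{d:weak}{\rm(i)}, \eqref{est:E} and \eqref{est:BD}. Then Definition \ref{d:weak}{\rm(iii)} holds, even with $\mathbb Du=\nabla u$, for some $K$ depending only on $K_0,\g,\nu,T$.
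\end{prop}

\begin{proof}
Take a smooth function $g$ with $g(\rho)=\rho$ for $\rho\leq1/4$ and $g(\rho)=0$ for $\rho\geq1/2$. An integration by parts gives
$$
\int_\Omega(e^3\times u)\cdot\nabla\rho=\int_\Omega\bigl(1-g'(\rho)\bigr)(e^3\times u)\cdot\nabla\rho+\int_\Omega g(\rho)\,\curl u\,.
$$
On the right-hand side, the first integrand is supported in $\{\rho\geq1/4\}$. The second one is supported in $\{\rho\leq1/2\}$, which has measure $O(\veps^2)$ by \eqref{est:E}. Hence
$$
\frac1\veps\Bigl|\int_\Omega(e^3\times u)\cdot\nabla\rho\Bigr|\leq C(K_0,\g)\Bigl(\frac1\veps\bigl\|\rho^{(\g-1)/2}\nabla\sqrt\rho\bigr\|_2+\|\sqrt\rho\,Au\|_2\Bigr).
$$
By Young's inequality, both terms are absorbed by the left-hand side of \eqref{est:BD}.
\end{proof}

\subsection{Renormalized equations}

In the rest of the paper, $(\rho,u)$ is a weak solution with bound $K$. The next statement is proved in Appendix \ref{app}.

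\begin{prop}\label{p:renorm}
\begin{itemize}
\item[{\rm(a)}] The usual momentum equation
\begin{equation}\label{eq:mom}
\d_t(\rho u)+\div(\rho u\otimes u)+f=\div\Sigma
\end{equation}
holds in the weak sense, with initial value $\rho_0u_0$.
\item[{\rm(b)}] If $\ka<\veps^2$, then for all $\Psi\in\mc C^\infty_c(]0,\infty[\,\times\R^3)$ one has, in $\mc D'(]0,T[\,\times\Omega)$,
\begin{equation}\label{eq:renorm}
\d_t(\rho\Psi)+\div(\rho\Psi u)+\rho^2\Psi_\rho\,\div u+\Psi_u\cdot f=\div(\Sigma\Psi_u)-\Sigma:\nabla(\Psi_u)\,,
\end{equation}
where $\Psi$ and its partial derivatives $\Psi_\rho$, $\Psi_u$ are evaluated at $(\rho,u)$.
\end{itemize}
\end{prop}

\subsection{The exceptional set}

Fix $\chi\in\mc C_c^\infty(]1/2,3/2[)$ equal to $1$ on $[3/4,5/4]$, and an even $\theta\in\mc C^\infty_c(]-2,2[)$ equal to $1$ on $[-1,1]$, both with values in $[0,1]$. We define $\sigma:=\chi(\rho)\,r$ and
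$$
\mc B=\mc B(t):=\begin{cases}\{|\rho-1|>1/4\}&\mbox{if }\ka\geq\veps^2,\\ \{|\rho-1|>1/4\}\cup\{\veps|u|>1\}&\mbox{if }\ka<\veps^2.\end{cases}
$$

\begin{lemma}\label{l:set}
For almost every $t$, we have
\begin{gather}
\int_{\mc B}(1+\rho^\g)\lesssim\min\bigl\{\veps^2,\veps^{10/3}\dd^2\bigr\}\,,\qquad\int_{\mc B}(1+\rho^2)\lesssim\veps^3\dd^2\,,\label{est:B}\\
\|\sqrt\rho-1\|_2+\|r-\sigma\|_1\lesssim\veps\,,\qquad\|r-\sigma\|_2\lesssim\veps^{1/2}\dd\,,\label{est:r-sigma}\\
\|\sigma\|_2+\sqrt\ka\,\|r\|_{H^1}\lesssim1\,,\qquad\|\sigma\|_{H^1}+\sqrt\ka\,\|r\|_{H^2}\lesssim\dd\,.\label{est:sigma}
\end{gather}
If $\ka<\veps^2$, we also have
\begin{equation}\label{est:f-B}
\int_{\mc B}\bigl(|f|+|\Sigma|+\veps^{-1}\rho|u|\bigr)\lesssim\veps^{2/3}\dd^2\,.
\end{equation}
\end{lemma}

\begin{proof}
The bounds $\int_{\mc B}(1+\rho^\g)\lesssim\veps^2$, $\|\sqrt\rho-1\|_2\lesssim\veps$ and $\|\sigma\|_2\lesssim1$ follow from the energy. Let
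$$
g_0:=1-\theta\bigl(8(\rho-1)\bigr)\,\theta(2\veps|u|)\,,\qquad g_1:=\bigl(\rho^{\g/2}-2^{\g/2}\bigr)_+\,,\qquad g_2:=\bigl(\sqrt\rho-\sqrt2\bigr)_+\,,
$$
where the factor $\theta(2\veps|u|)$ is omitted if $\ka\geq\veps^2$. The energy gives $\|g_i\|_2\lesssim\veps$, the definition of $\dd$ gives $\|\nabla g_i\|_2\lesssim\veps\dd$, and the bound on $F$ gives $\|\nabla g_2\|_2\lesssim1$. Since $g_0=1$ on $\mc B$,
$$
\int_{\mc B}(1+\rho^\g)\lesssim|\mc B|^{2/3}\bigl(\|g_0\|_6^2+\|g_1\|_6^2\bigr)\lesssim\veps^{10/3}\dd^2\,,\qquad
\int_\Omega g_2^4\leq\|g_2\|_2\,\|g_2\|_6^3\lesssim\veps\,(\veps\dd)^2\,.
$$
This proves \eqref{est:B}. Then \eqref{est:r-sigma} follows, because $|r-\sigma|\leq\veps^{-1}(1+\rho)\one_{\mc B}$. In \eqref{est:sigma}, all the derivatives are controlled by the definitions of $E$ and $\dd$. For $\sqrt\ka\,\|r\|_2$, note that the low frequencies of $r$ are bounded in $L^2$, as $r$ is bounded in $L^1+L^2$.

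Now let $\ka<\veps^2$, so that $\ka\veps^{-2}\|\Delta\rho\|_2\lesssim\dd$. H\"older's inequality yields
\begin{align*}
\veps^{-2}\int_{\mc B}|\nabla P(\rho)|&\lesssim\veps^{-1}\dd\Bigl(\int_{\mc B}\rho^\g\Bigr)^{1/2},&
\veps^{-1}\int_{\mc B}\rho|u|&\lesssim\veps^{-1}\Bigl(\int_{\mc B}\rho\Bigr)^{1/2},\\
\ka\int_{\mc B}|\Delta r||\nabla r|&\leq\ka\,\|\Delta r\|_2\|\nabla r\|_6\,|\mc B|^{1/3},&
\int_{\mc B}|\Sigma|&\lesssim\dd\Bigl(\int_{\mc B}(\rho+\rho^2)\Bigr)^{1/2}.
\end{align*}
By \eqref{est:B} and \eqref{est:sigma}, each right-hand side is $O(\veps^{2/3}\dd^2)$.
\end{proof}

Smallness of $\mc B$ does not prevent kinetic energy from concentrating on it. This is ruled out by the dynamics: fluid which moves faster than sound cannot stay long in a given cell.

\begin{lemma}\label{l:moment}
If $\ka<\veps^2$, then $\|\one_{\mc B}\sqrt\rho\,u\|_\ul\lesssim\veps^{1/3}$.
\end{lemma}

\begin{proof}
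Set $\ell:=\veps/\sqrt\ka\geq1$ and $\rho_*:=\ell\,\veps^{-1/2}$. By \eqref{est:sigma},
$$
\|\rho\|_\infty\lesssim\ell\,\dd^{1/2}\qquad\mbox{and}\qquad\ka\veps^{-2}\|\Delta\rho\|_2\lesssim\dd/\ell\,.
$$
On $I_*:=\{t:\|\rho(t)\|_\infty>\rho_*\}$ we thus have $\dd\gtrsim1/\veps$, whence $|I_*|\leq\int_{I_*}\dd\,dt\lesssim\veps$.

Fix $j\in\{1,2,3\}$ and $n\geq4/\veps$. We use \eqref{eq:renorm} with $\Psi=\beta(\rho)H(u)$, where
$$
\beta(\rho):=\theta(\rho/\rho_*)\bigl(1-\theta(n\rho)\bigr)\,,\qquad H(u):=u^j\bigl(1-\theta(\veps u^j)\bigr)\,\theta(|u|/n)\,.
$$
Uniformly in $n$, we have $|\rho\beta'|\lesssim1$, $|H|\leq|u|$, $|H'|\lesssim1$ and $|H''|\lesssim\veps$. Moreover $u^jH(u)\geq0$, and $H$ vanishes with its derivatives outside $\mc B$.

Given a cell $Q$ and a point $x_Q\in Q$, we test the equation on $X=X(x^j)$, where
$$
X=\arctan(x^j-x_Q^j)\quad\mbox{if }j=1,2\,,\qquad\qquad X=x^3\ \mbox{ on }\,]-1,1[\quad\mbox{if }j=3\,.
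$$
All the terms are integrable on $\Omega$, so bounded Lipschitz test functions are allowed. For $j=3$, the jump of $X$ at $x^3=1$ gives no contribution. Indeed, $u^3$ is odd with respect to this plane, so the functions $\Psi$ and $\Psi_u$, which belong to $L^2_T(H^1)$, have zero trace on it. If we smooth out $X$ in a layer of width $\eta$, Hardy's inequality bounds the contribution of the layer by a constant (depending on $n$, $\veps$, $\ka$) times the $L^2$ norm of $(\nabla\Psi,\nabla\Psi_u)$ on the layer. This tends to $0$ with $\eta$. We obtain
\begin{align*}
\int_0^T\!\!\!\int_\Omega\rho\,\beta\,u^jH\,X'\ \lesssim\ &\|\rho\Psi\|_{L^\infty_T(L^1)}+\int_0^T\!\!\!\int_{\mc B}\bigl(|f|+|\Sigma|\bigr)+\veps\int_0^T\!\!\!\int_\Omega\beta\,|\Sigma||\nabla u|\\
&+\int_0^T\!\!\!\int_\Omega|\rho\beta'|\,\bigl(\rho|u||\nabla u|+|\nabla\rho||\nabla u|+\ka|\Delta r||\nabla r|\bigr)\,.
\end{align*}
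The first term on the right is $O(\veps)$ by \eqref{est:B}, and the second one is $O(\veps^{2/3})$ by \eqref{est:f-B}. Since $\rho\leq2\rho_*$ on the support of $\beta$, the third one is $\lesssim\veps(1+\sqrt{\rho_*}/\ell)\lesssim\veps^{3/4}$. In the last one, the bracket has $L^1(\Omega)$ norm $\lesssim\dd$. The region $\{1/n\leq\rho\leq2/n\}$ contributes $o(1)$ as $n\to\infty$, by dominated convergence. The region $\{\rho>\rho_*\}$ contributes at most $C\int_{I_*}\dd\,dt\lesssim\veps$.

Now $X'\geq0$, and $X'\gtrsim1$ on $Q$. By Fatou's lemma, the integral of $\rho|u^j|^2$ over the part of $]0,T[\,\times Q$ where $t\notin I_*$ and $\veps|u^j|\geq2$ is $O(\veps^{2/3})$. If $\veps|u|\geq4$, the largest component of $u$ satisfies $\veps|u^j|\geq2$ and $|u|^2\leq3|u^j|^2$. Finally, the times in $I_*$ contribute $O(\veps)$, and the set $\mc B\cap\{\veps|u|\leq4\}$ contributes $O(\veps^{4/3})$ by \eqref{est:B}.
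\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a semilinear system}\label{s:reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\zeta=(\xi,k)\in\R^2\times\pi\Z$ be the Fourier variable and, for $M\geq1$, let $S_M$ be the projection onto the frequencies $\lan\zeta\ran\leq M$. By the Hausdorff-Young inequality,
\begin{equation}\label{est:bern}
\|S_Mg\|_2\lesssim M^{3/2}\|g\|_1\,,\qquad\qquad\|S_Mg\|_2\lesssim M^{1/2}\|g\|_{3/2}\,.
\end{equation}
We fix once and for all
$$
N:=\veps^{-1/4}\,,\qquad\ka_*:=\begin{cases}\ka&\mbox{if }\ka\geq\veps^2,\\0&\mbox{if }\ka<\veps^2,\end{cases}\qquad c:=(\Id-\ka_*\Delta)^{1/2}\,,
$$
and we denote the symbol of $c$ by the same letter. For a pair $U=(U^s,U^m)$, made of a scalar and a vector field, we set
$$
\mc AU:=\bigl(c\,\div U^m\,,\ e^3\times U^m+c\nabla U^s\bigr)\,,\qquad q[U]:=\int_\T\bigl(c^{-1}U^s-\curl U^m\bigr)dx^3\,.
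$$
The operator $\mc A$ is skew-adjoint on $L^2$; using $cr$ as an unknown amounts to the symmetrization of \cite{F}. We also define
$$
\mc ZU=(\mc Z_1U,\mc Z_2U):=\bigl(U^m,\sqrt{\ka_*}\,c^{-1}\nabla U^s\bigr)\,,\qquad\mc T(U,U'):=\sum_{i=1,2}\mc Z_iU\odot\mc Z_iU'\,.
$$
Note that $\mc Z$ is a Fourier multiplier whose symbol has norm at most $1$.

\begin{prop}\label{p:red}
There exist symmetric pairs $W$ and $V=S_NV\in W^{1,1}(]0,T[\,;L^2)$ such that
\begin{equation}\label{eq:V}
\d_tV+\frac1\veps\mc AV=\mc F:=S_N\bigl(0\,,\ \nu\,\div DV^m-\div\mc T(W,W)+\nabla\Pi\bigr)+S_N(R_0+\div R_1)
\end{equation}
for some scalar $\Pi$ and remainders $R_0$, $R_1$, with the following properties:
\begin{itemize}
\item[{\rm(a)}] $V$ and $W$ are bounded in $L^\infty_T(L^2)\cap L^2_T(H^1)$, and $\|V-W\|_{L^2_T(L^2)}\lesssim\veps^{1/4}$;
\item[{\rm(b)}] $\Pi$ is bounded in $L^2_T(L^2)+L^2_T(L^{3/2})$, and $\|(R_0,R_1)\|_{L^1_T(L^1)}\lesssim\veps^{2/3}$;
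\item[{\rm(c)}] $\|r-c^{-1}W^s\|_\ul+\|\sqrt\rho\,u-W^m\|_\ul\lesssim\veps^{1/3}$;
\item[{\rm(d)}] $\|q[V(0)]-q_0\|_{H^{-2}}\lesssim\veps^{1/4}$.
\end{itemize}
\end{prop}

\begin{proof}
We begin with two observations. First, (a) follows if $W$ is bounded in $L^\infty_T(L^2)\cap L^2_T(H^1)$ and
\begin{equation}\label{est:V-W}
\|V\|_{L^\infty_T(L^2)}\lesssim1\,,\qquad\qquad\|V-S_NW\|_{L^2_T(L^2)}\lesssim\veps^{1/2}\,.
\end{equation}
Indeed, $N\veps^{1/2}\leq1$ and $\|W-S_NW\|_2\leq N^{-1}\|W\|_{H^1}$. Second, whenever $\|w\|_2\lesssim1$ and $\|w\|_{H^1}\lesssim\dd$,
\begin{equation}\label{est:cubic}
\int_{\Omega\setminus\mc B}|\rho-1|\,|w|^2\leq\veps\,\|\sigma\|_6\|w\|_2\|w\|_3\lesssim\veps\dd^2\,.
\end{equation}

\emph{The case $\ka\geq\veps^2$.} Let $I:=\{t:\|\rho(t)-1\|_\infty>1/4\}$. By inequality \eqref{est:L4} of the appendix, $\|\nabla^2(\veps\sigma)\|_2\lesssim\|\nabla^2\rho\|_2\leq\dd$. Therefore
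\begin{equation}\label{est:sup}
\|\veps\sigma\|_\infty^2\lesssim\|\veps\sigma\|_{H^1}\|\veps\sigma\|_{H^2}\lesssim\veps\dd^2\,.
\end{equation}
The function $\rho(t)$ is continuous and tends to $1$ at infinity, so for $t\in I$ the function $|\veps\sigma(t)|$ takes the value $1/4$. Hence $\dd^2\gtrsim1/\veps$ on $I$, and $|I|\lesssim\veps$. We choose
$$
V:=S_N(cr,\rho u)\,,\qquad\qquad W:=\one_{\{t\notin I\}}\,(cr,u)\,.
$$
For $t\notin I$ we have $\mc B=\emptyset$ and $r=\sigma$, so \eqref{est:sigma} and Korn's inequality give $\|W\|_2\lesssim1$ and $\|W\|_{H^1}\lesssim\dd$. By \eqref{est:r-sigma}, both $r-\sigma$ and $\rho u-\sqrt\rho\,u$ are $O(\veps)$ in $L^\infty_T(L^1)$. Since $\|S_Ncr\|_2^2=\|S_Nr\|_2^2+\ka\|S_N\nabla r\|_2^2$, the first bound in \eqref{est:V-W} follows from \eqref{est:bern}. The second one and (c) follow from \eqref{est:cubic}, \eqref{est:r-sigma} and $|I|\lesssim\veps$.

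By \eqref{eq:P-h} and the identity $\Delta r\nabla r=\div(\nabla r\otimes\nabla r)-\nabla|\nabla r|^2/2$, the mass equation and \eqref{eq:mom} give \eqref{eq:V} with $R_0=0$ and
$$
\Pi=\ka\,r\Delta r+\frac\ka2|\nabla r|^2-\one_{\{t\notin I\}}\frac{\g-1}{\veps^2}\,h(\rho)\,.
$$
The remainder $R_1$ appears only in the momentum equation, and it equals
$$
-\nu\,u\odot\nabla\rho+\bigl(\mc T(W,W)-\rho u\otimes u-\ka\nabla r\otimes\nabla r\bigr)-\one_{\{t\in I\}}\frac{\g-1}{\veps^2}\,h(\rho)\,\Id\,.
$$
Each term of $\Pi$ is dominated by the product of a function in $L^2$ and a function in $L^6$, so \eqref{est:sigma} gives $\|\Pi\|_{3/2}\lesssim\dd$. For $t\notin I$ we have $\|R_1\|_1\lesssim\veps\dd^2$, by \eqref{est:sigma} and \eqref{est:cubic}. For $t\in I$ we have $\|R_1\|_1\lesssim E+F\lesssim1$. This proves (b).

\medbreak
\emph{The case $\ka<\veps^2$.} Now $c=\Id$. We choose
$$
\Psi:=\chi(\rho)\,\theta(\veps|u|)\,u\,,\qquad w:=\rho\Psi\,,\qquad V:=S_N(r,w)\,,\qquad W:=(\sigma,w)\,.
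$$
On the support of $\Psi$ one has $1/2\leq\rho\leq3/2$ and $|u|\leq2/\veps$. Hence
$$
\|w\|_2\lesssim1\,,\qquad\|\nabla w\|_2\lesssim\dd\,,\qquad\veps|\Psi_\rho|+|\Psi_u|\lesssim1\,,\qquad\|\nabla(\Psi_u)\|_2\lesssim\veps\dd\,,
$$
and the $L^2$ norm of $\Sigma$ on that support is $\lesssim\dd$. Outside $\mc B$ we have $w=\rho u$, $\Psi_\rho=0$ and $\Psi_u=\Id$. By Lemma \ref{l:set}, $\|V-S_NW\|_2\lesssim\veps N^{3/2}$, which gives \eqref{est:V-W}. Property (c) follows from \eqref{est:r-sigma}, \eqref{est:cubic} and Lemma \ref{l:moment}.

Let us write $g\simeq g'$ when $\|g-g'\|_1\lesssim\veps^{2/3}\dd^2$. The previous bounds, \eqref{est:B} and \eqref{est:cubic} give
$$
\|w\otimes(u-w)\|_1\lesssim\veps\dd^2+\veps^{-2}|\mc B|\,,\qquad\|\rho^2\Psi_\rho\,\div u\|_1\lesssim\veps^{-1}|\mc B|^{1/2}\dd\,,\qquad\|\Sigma:\nabla(\Psi_u)\|_1\lesssim\veps\dd^2\,,
$$
so these three quantities are $\simeq0$. Outside $\mc B$, the terms $u\odot\nabla\rho$ and $\ka\Delta r\nabla r$ have $L^1$ norm $\lesssim\veps\dd^2$, and $\|\one_{\mc B}Dw\|_1\lesssim\veps\dd$. Together with \eqref{est:f-B}, \eqref{eq:P-h} and \eqref{est:B}, this yields
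\begin{gather*}
\veps^{-1}\rho u\simeq\veps^{-1}w\,,\qquad\qquad\Psi_uf\simeq f\simeq\veps^{-2}\nabla P(\rho)+\veps^{-1}e^3\times w\,,\\
\Psi_u\Sigma\simeq\one_{\Omega\setminus\mc B}\,\Sigma\simeq\nu Dw+\one_{\Omega\setminus\mc B}\,\ka\veps^{-2}\rho\Delta\rho\ \Id\,,\\
\veps^{-2}\bigl(P(\rho)-P(1)\bigr)\simeq\veps^{-1}r+\one_{\Omega\setminus\mc B}\,(\g-1)\,\veps^{-2}h(\rho)\,.
\end{gather*}
We insert these relations into the mass equation and into \eqref{eq:renorm}, written for the components of $\Psi$. We get \eqref{eq:V} with remainders as in (b), and with
$$
\Pi=\one_{\Omega\setminus\mc B}\bigl(\ka\veps^{-2}\rho\Delta\rho-(\g-1)\,\veps^{-2}h(\rho)\bigr)\,.
$$
The first term of $\Pi$ is bounded in $L^2_T(L^2)$. The second one is $O(\sigma^2)$, hence bounded in $L^2_T(L^{3/2})$.

\medbreak
\emph{The initial value.} In both cases $c^{-1}V^s(0)=S_N(\rho_0-1)/\veps$, and $\|V^m-S_N(\rho u)\|_2\lesssim\veps N^{3/2}$ for almost every $t$, by \eqref{est:B}. Both $V^m$ and $S_N(\rho u)$ are continuous in time, so this bound holds at $t=0$. Furthermore,
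$$
\frac{\rho_0-1}\veps-\frac2\veps\bigl(\sqrt{\rho_0}-1\bigr)=\frac{(\sqrt{\rho_0}-1)^2}\veps\qquad\mbox{and}\qquad\rho_0u_0-\sqrt{\rho_0}\,u_0
$$
are $O(\veps)$ in $L^1$. Thus $\|q[V(0)]-S_Nq_0\|_{H^{-1}}\lesssim\veps N^{3/2}$. As $\|q_0-S_Nq_0\|_{H^{-2}}\lesssim1/N$, we obtain (d).
\end{proof}

For later use we note that, by (a), the tensor $\mc T(W,W)$ is bounded in $L^2_T(L^{3/2})$ and its divergence is bounded in $L^2_T(L^1)$. Hence \eqref{est:bern} gives, for all $M\geq1$,
\begin{equation}\label{est:forces}
\begin{gathered}
\|S_M\mc T(W,W)\|_{L^2_T(L^2)}+\|S_M\Pi\|_{L^2_T(L^2)}\lesssim M^{1/2}\,,\\
\|S_N(R_0+\div R_1)\|_{L^1_T(L^2)}\lesssim\veps^{2/3}N^{5/2}\leq1\,,\qquad\|\mc F\|_{L^1_T(L^2)}\lesssim N^{3/2}\,.
\end{gathered}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the acoustic and inertial waves}\label{s:waves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

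We split $V=\Vg+\Vw$, where the geostrophic part $\Vg$ is the orthogonal projection of $V$ onto ${\rm Ker}\,\mc A$. The aim of this section is to prove the following bound for the wave part.

\begin{prop}\label{p:waves}
For every matrix Fourier multiplier $\mc M$ whose symbol has norm at most $1$, one has $\|\mc M\Vw\|_\ul\lesssim\veps^{1/4}$.
\end{prop}

\subsection{The group velocity}

The symbol of $\mc A$ is skew-Hermitian. Its eigenvalues are $\pm i\lambda_+$ and $\pm i\lambda_-$, where $0\leq\lambda_-\leq\lambda_+$ and the numbers $X_\pm=\lambda_\pm^2$ solve
\begin{equation}\label{eq:disp}
X^2-\bigl(1+c^2|\zeta|^2\bigr)X+c^2k^2=0\,.
\end{equation}
The left-hand side is nonpositive at $X=1$, so $\lambda_-\leq1\leq\lambda_+$. If $k=0$, then $\lambda_-=0$. If $k\neq0$, then $X_+X_-\geq\pi^2$, so the four eigenvalues are distinct and different from $0$. We call $\lambda_+$ the acoustic branch and $\lambda_-$, for $k\neq0$, the inertial branch. Both depend on $\xi$ only through $y:=|\xi|$.

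\begin{lemma}\label{l:group}
One has $\d_y\lambda_+\geq y/\lan\zeta\ran$ and, for $k\neq0$, $-\d_y\lambda_-\gtrsim y\,|k|/\lan\zeta\ran^3$.
\end{lemma}

\begin{proof}
Let $Z=|\zeta|^2$, so that $c^2=1+\ka_*Z$. Differentiating \eqref{eq:disp} at fixed $k$, we find
$$
\pm\,\d_ZX_\pm=\frac{(c^2+\ka_*Z)X_\pm-\ka_*k^2}{X_+-X_-}\,,\qquad\qquad\d_y\lambda_\pm=\frac{y}{\lambda_\pm}\,\d_ZX_\pm\,.
$$
Recall that $(1+c^2Z)/2\leq X_+\leq1+c^2Z$. Since $ZX_+\geq k^2$, we get $\d_ZX_+\geq c^2$, and the first claim follows from $\lambda_+\leq c\lan\zeta\ran$.

For $k\neq0$ we have $X_-=c^2k^2/X_+\geq c^2k^2/(1+c^2Z)$. Therefore
$$
-\d_ZX_-\geq\frac{k^2(c^4-\ka_*)}{(1+c^2Z)^2}\geq\frac{k^2}{8Z^2}\,,
$$
because $Z\geq1$ and $c^4\geq2\ka_*$. We conclude by using $X_-\leq2k^2/Z$.
\end{proof}

\subsection{Local smoothing estimates}

For $M\geq1$, let $\Gamma_M:=\{M\leq\lan\zeta\ran<2M\}$. Let $\lambda$ be one of the functions $\pm\lambda_+$, $\pm\lambda_-$; for the inertial branch we remove the plane $k=0$ from $\Gamma_M$. We use the same notation for a symbol and for the associated multiplier. By Lemma \ref{l:group}, on $\Gamma_M$ we have
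$$
\frac{\min\{1,y\}}{|\d_y\lambda|}\lesssim\omega:=\begin{cases}M&\mbox{for the acoustic branch},\\ M^3\lan y\ran^{-1}|k|^{-1}&\mbox{for the inertial branch}.\end{cases}
$$
In both cases $\omega\lesssim M^2$. For $\mu>0$, we introduce the damped Duhamel operator
$$
G_\mu g(t):=\int_{-\infty}^te^{-(\mu+i\lambda/\veps)(t-\tau)}g(\tau)\,d\tau\,.
$$

\begin{lemma}\label{l:kato}
For every cell $Q$, and for functions $g_0(x)$ and $g(t,x)$ with spectrum in $\Gamma_M$,
\begin{align}
\|e^{-it\lambda/\veps}g_0\|_{L^2(\R\times Q)}&\lesssim\veps^{1/2}\,\|\omega^{1/2}g_0\|_2\,,\label{est:kato}\\
\|G_\mu g\|_{L^2(\R\times Q)}&\lesssim\veps^{1/2}\min\Bigl\{\|\omega^{1/2}g\|_{L^1(\R;L^2)}\,,\ \mu^{-1/2}\|\omega^{1/2}g\|_{L^2(\R;L^2)}\Bigr\}\,.\label{est:duhamel}
\end{align}
\end{lemma}

\begin{proof}
We follow the classical argument (see \cite{CS}). By Parseval's identity in $x^3$, we may fix $k$. For $b\in L^2$ on the circle $\{|\xi|=y\}$, one has
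$$
\int_{Q^h}\Bigl|\int_{|\xi|=y}e^{ix^h\cdot\xi}\,b\,dS\Bigr|^2dx^h\lesssim\min\{1,y\}\int_{|\xi|=y}|b|^2\,dS\,.
$$
The factor $y$ comes from the Cauchy-Schwarz inequality. To get the factor $1$, cut the circle into four graphs of slope at most $1$ over the axes, and apply Plancherel's theorem in one variable.

Now write $e^{-it\lambda/\veps}g_0=\int_0^\infty e^{-it\lambda(y)/\veps}B(y,x^h)\,dy$, where $B(y,\cdot)$ is the contribution of the circle of radius $y$. Since $\lambda$ is strictly monotone in $y$, Plancherel's theorem in time gives
\begin{equation}\label{eq:plancherel}
\int_\R\Bigl|\int_0^\infty e^{-it\lambda(y)/\veps}B\,dy\Bigr|^2dt=2\pi\veps\int_0^\infty\frac{|B|^2}{|\d_y\lambda|}\,dy\,.
\end{equation}
Integrating over $Q^h$, we obtain \eqref{est:kato}. The first bound in \eqref{est:duhamel} follows by Minkowski's inequality. For the second one, we integrate in $t$ the inequality
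$$
\|G_\mu g(t)\|^2_{L^2(Q)}\leq\frac1{2\mu}\int_\R\|e^{-i(t-\tau)\lambda/\veps}g(\tau)\|^2_{L^2(Q)}\,d\tau\,.\qedhere
$$
\end{proof}

For a source which is only integrable in space, \eqref{est:duhamel} and Bernstein's inequality would give the next estimate with an extra factor $\sqrt{\log M}$. Dispersion removes it.

\begin{lemma}\label{l:L1}
Let $\lambda=\pm\lambda_-$ and $1\leq M\leq N$. Let $\mathfrak m$ be a matrix symbol of norm at most $1$, supported in $\Gamma_M$. Then
$$
\|G_{M^2}\,\mathfrak m\,g\|_{L^2(\R\times Q)}\lesssim\veps^{1/2}M\,\|g\|_{L^2(\R;L^1(\Omega))}\,.
$$
\end{lemma}

\begin{proof}
Assume that $g$ has norm $1$. Then each vertical Fourier coefficient $g_k$ has norm at most $1$ in $L^2(\R;L^1(\R^2))$. Fix $k\neq0$, let $J\subset[0,2M]$ be the interval of those $y$ for which $(\xi,k)\in\Gamma_M$, and set
$$
\mc K(t,x^h):=\int_{|\xi|\in J}e^{ix^h\cdot\xi-it\lambda/\veps}\,\omega\,d\xi\,,\qquad\qquad\delta(\mu):=\int_\R e^{-\mu|t|}\,\|\mc K(t)\|_\infty\,dt\,.
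$$
The operator $G_\mu^*G_\mu$ is the convolution in time with $(2\mu)^{-1}e^{-\mu|t|-it\lambda/\veps}$. By Young's inequality,
$$
\|\omega^{1/2}\one_J\,G_\mu g_k\|^2_{L^2(\R\times\R^2)}\lesssim\mu^{-1}\delta(\mu)\,.
$$
Let $\mu_n:=2^nM^2$. Summing the resolvent identities $G_\mu-G_{2\mu}=\mu\,G_\mu G_{2\mu}$, we get $G_{M^2}=\sum_{n\geq0}\mu_nG_{\mu_n}G_{2\mu_n}$. We apply \eqref{est:duhamel} to the first factor of each term, and the previous inequality to the second factor:
\begin{equation}\label{est:sum-delta}
\|G_{M^2}\,\mathfrak m\,g_k\|_{L^2(\R\times Q^h)}\lesssim\veps^{1/2}\sum_{n\geq1}\delta(\mu_n)^{1/2}\,.
\end{equation}

Let us estimate $\delta(\mu)$. In terms of the Bessel function $J_0$,
$$
\mc K(t,x^h)=\frac{2\pi M^4}{|k|}\,b\bigl(t,M|x^h|\bigr)\,,\qquad b(t,z):=\frac1M\int_JJ_0\Bigl(\frac{yz}M\Bigr)\,e^{-it\lambda/\veps}\,\frac{y}{\lan y\ran}\,dy\,.
$$
From $|J_0(z)|\lesssim\lan z\ran^{-1/2}$ we deduce $|b(t,z)|\lesssim\lan z\ran^{-1/2}$. Since $J_0$ and $J_0'$ are bounded, \eqref{eq:plancherel} and Lemma \ref{l:group} give, for each $z$,
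$$
\int_\R\bigl(|b|^2+|\d_zb|^2\bigr)\,dt\lesssim\veps M\int_0^{2M}\frac{y\,dy}{\lan y\ran^2}\lesssim\tau:=\veps M^{3/2}\,.
$$
For $R\geq1$, the Sobolev inequality on $[0,R]$ then yields $\int_\R\sup_{z\leq R}|b|^2\,dt\lesssim R\tau$. Consequently
$$
\int_\R e^{-\mu|t|}\sup_{z\geq0}|b(t,z)|\,dt\lesssim\frac1\mu\bigl(R^{-1/2}+(R\tau\mu)^{1/2}\bigr)\,.
$$
If $\tau\mu\leq1$, we choose $R=(\tau\mu)^{-1/2}$; otherwise we just use $|b|\lesssim1$. In both cases
$$
\delta(\mu)\lesssim\frac{M^4}{|k|\,\mu}\,(\tau\mu)^{1/4}\,.
$$
Thus the series in \eqref{est:sum-delta} is dominated by a geometric one. As $\tau M^2\leq\veps N^{7/2}=\veps^{1/8}$, we get
$$
\|G_{M^2}\,\mathfrak m\,g\|^2_{L^2(\R\times Q)}\lesssim\veps M^2\,\veps^{1/32}\sum_{0<|k|\leq2M}\frac1{|k|}\lesssim\veps M^2\,.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{p:waves}}

Fix a dyadic number $M\in[1,N]$ and a nonzero eigenvalue $i\lambda$, with orthogonal eigenprojection $\mc P_\lambda$. Let $\mathfrak m:=\mc M\,\mc P_\lambda\one_{\Gamma_M}S_N$. By \eqref{eq:V}, the function $Y:=\mathfrak mV$ satisfies, on $[0,T]$,
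$$
Y=e^{-(M^2+i\lambda/\veps)t}\,Y(0)+G_{M^2}\Bigl(\one_{[0,T]}\bigl(M^2Y+\mathfrak m\mc F\bigr)\Bigr)\,.
$$
We claim that each term contributes $O(\veps^{1/2}M)$ to $\|Y\|_\ul$.

For $Y(0)$ and for the remainders $R_0$, $R_1$, this follows from \eqref{est:forces}, Lemma \ref{l:kato} and $\omega\lesssim M^2$. Next, by \eqref{est:duhamel}, it is enough that a source be $O(M^{3/2})$ in $L^2_T(L^2)$ for the acoustic branch, and $O(M)$ for the inertial one. The term $M^2Y$ and the viscous term are $O(M)$, because $V$ is bounded in $L^2_T(H^1)$. The terms coming from $\div\mc T(W,W)$ and $\nabla\Pi$ are $O(M^{3/2})$ by \eqref{est:forces}, which settles the acoustic branch.

For the inertial branch, we treat $\div\mc T(W,W)$ by Lemma \ref{l:L1}. As for the gradient, we have $(0,\nabla\Pi)=\mc A(c^{-1}\Pi,0)$, so that
$$
\mc P_\lambda(0,\nabla\Pi)=i\lambda\,\mc P_\lambda(c^{-1}\Pi,0)\,.
$$
Since $|\lambda|\leq1$, this source is $O(M^{1/2})$ in $L^2_T(L^2)$.

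The claim is proved. Summing over $\lambda$ and $M$, we get $\|\mc M\Vw\|_\ul\lesssim\veps^{1/2}N=\veps^{1/4}$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the limit flow}\label{s:limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stability of the quasi-geostrophic equation}

In this subsection, all functions are defined on $\R^2$. Let $\mc X$ be the space of those $\vphi\in L^2_T(H^3)$ such that $\d_t\vphi\in L^2_T(H^1)$, with its natural norm. It embeds into $\mc C([0,T];H^2)$. For $\psi\in L^\infty_T(H^1)\cap L^2_T(H^2)$ with $\d_t\psi\in L^1_T(L^2)$, we define the residual $\Res_\ka[\psi]\in\mc X'$ by
$$
\Res_\ka[\psi](\vphi):=\int_0^T\Bigl\lan\d_tL_\ka\psi+\frac\nu2\Delta_h^2\psi-\mc N_\ka(\psi,\psi)\,,\ \vphi\Bigr\ran\,dt\,.
$$

\begin{lemma}\label{l:stab}
Let $\ka\in[0,1]$, and let $\psi_1,\psi_2$ be two such functions. Then
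$$
\|\psi_1-\psi_2\|_{L^2_T(H^1)}\leq C\Bigl(\|L_\ka(\psi_1-\psi_2)(0)\|_{H^{-2}}+\bigl\|\Res_\ka[\psi_1]-\Res_\ka[\psi_2]\bigr\|_{\mc X'}\Bigr),
$$
where $C$ depends only on $\nu$, $T$ and the norms of $\psi_1,\psi_2$ in $L^\infty_T(H^1)\cap L^2_T(H^2)$.
\end{lemma}

\begin{proof}
Let $\psi_\pm:=\psi_1\pm\psi_2$, so that $\mc N_\ka(\psi_1,\psi_1)-\mc N_\ka(\psi_2,\psi_2)=\mc N_\ka(\psi_+,\psi_-)$. Define $\mc N^*\vphi$ by $\lan\mc N^*\vphi,v\ran=\lan\mc N_\ka(\psi_+,v),\vphi\ran$. Since $H^{1/2}(\R^2)\hookrightarrow L^4$,
$$
\|\mc N^*\vphi\|_{H^{-1}}\leq C\,\|\psi_+\|_{H^{3/2}}\,\|\vphi\|_{H^2}^{1/2}\,\|\vphi\|_{H^3}^{1/2}\,.
$$
Given $g\in L^2_T(H^{-1})$, consider the linear backward problem
$$
-\d_tL_\ka\vphi+\frac\nu2\Delta_h^2\vphi=\mc N^*\vphi+g\,,\qquad\vphi(T)=0\,.
$$
The quantity $e:=\lan L_\ka\vphi,(\Id-\Delta_h)\vphi\ran$ is comparable to $\|\vphi\|^2_{H^2}$. Testing on $(\Id-\Delta_h)\vphi$ and using Young's inequality, we find
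$$
-e'+\frac\nu8\|\vphi\|^2_{H^3}\leq C\bigl(1+\|\psi_+\|^4_{H^{3/2}}\bigr)\,e+C\|g\|^2_{H^{-1}}\,.
$$
By interpolation, $\psi_+\in L^4_T(H^{3/2})$. So Friedrichs' method and Gronwall's lemma provide a solution with $\|\vphi\|_{\mc X}\leq C\|g\|_{L^2_T(H^{-1})}$, the bound on $\d_t\vphi$ being read off the equation. Integrating by parts in time, we obtain
$$
\int_0^T\lan g,\psi_-\ran\,dt=\lan L_\ka\psi_-(0),\vphi(0)\ran+\bigl(\Res_\ka[\psi_1]-\Res_\ka[\psi_2]\bigr)(\vphi)\,,
$$
and the result follows by duality.
\end{proof}

\begin{lemma}\label{l:QG}
For $\ka\in[0,1]$ and $\bar q_0\in H^{-1}$, equation \eqref{eq:QG} has a unique solution $\psi\in\mc C([0,T];H^1)\cap L^2_T(H^2)$ with $L_\ka\psi(0)=\bar q_0$. Its norm in this space, and the norm of $\d_t\psi$ in $L^2_T(L^2)$, are bounded in terms of $\nu$, $T$ and $\|\bar q_0\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
For smooth $\psi$ the transport term is orthogonal to $\psi$, so Friedrichs approximations satisfy $\frac d{dt}\lan L_\ka\psi,\psi\ran+\nu\|\Delta_h\psi\|_2^2=0$. They are therefore bounded in $L^\infty_T(H^1)\cap L^2_T(H^2)$. For functions in this space $\mc N_\ka(\psi,\psi)\in L^2_T(H^{-2})$, which bounds $\d_t\psi$ in $L^2_T(L^2)$. By the Aubin-Lions lemma, $\psi$ and $(\Id-\ka\Delta_h)^{-1}\psi$ lie in compact subsets of $L^2_T(H^1_{\rm loc})$, and we can pass to the limit. Uniqueness follows from Lemma \ref{l:stab}.
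\end{proof}

\subsection{The equation for the geostrophic part}\label{ss:residual}

The kernel of $\mc A$ consists of functions independent of $x^3$. By symmetry, the third component of $V^m$ has zero vertical mean. Hence, for some $\psi=\psi(t,x^h)$,
$$
\Vg=\Phi[\psi]\,,\qquad\mbox{where}\qquad\Phi[\vphi]:=\bigl(c^{-1}\vphi\,,\,(\nabla_h^\perp\vphi,0)\bigr)\,.
$$
Since $(U,\Phi[\vphi])_{L^2}=\lan q[U],\vphi\ran$ for all $U$, we have $L_{\ka_*}\psi=q[V]$. By Proposition \ref{p:red}(a), $\psi$ is bounded in $L^\infty_T(H^1)\cap L^2_T(H^2)$.

\begin{prop}\label{p:res}
One has $\|\Res_{\ka_*}[\psi]\|_{\mc X'}\lesssim\veps^{1/4}$.
\end{prop}

\begin{proof}
Let $\|\vphi\|_{\mc X}=1$, and set $\Phi:=\Phi[S_N\vphi]$ and $\mc G:=D\Phi^m$. The two-dimensional Ladyzhenskaya and Bernstein inequalities give
\begin{equation}\label{est:G}
\begin{gathered}
\|\mc G\|_{L^4_T(L^4)}+\|\mc Z\Vg\|_{L^4_T(L^4)}\lesssim1\,,\\
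\|\Phi\|_{L^\infty_T(W^{1,\infty})}+\|\mc Z\Vg\|_{L^\infty_T(L^\infty)}+\|\d_t\mc G\|_{L^2_T(L^2)}\lesssim N\,.
\end{gathered}
\end{equation}
Moreover, if $Q$ runs through a tiling of $\Omega$ by cells, then
\begin{equation}\label{est:amalgam}
\sum_Q\|\mc G\|^2_{L^\infty_T(L^2(Q))}\lesssim1\,.
\end{equation}
To see this, apply the inequality $\|v\|^2_{L^\infty_T(H^1)}\lesssim\|v\|^2_{L^2_T(H^2)}+\|\d_tv\|^2_{L^2_T(L^2)}$ to the products of $\Phi^m$ with translates of a fixed cut-off function, and sum.

We now test \eqref{eq:V} on $\Phi$. The singular term and $\nabla\Pi$ disappear. Setting $Y:=W-\Vg$, we write
$$
\mc T(W,W)=\mc T(\Vg,\Vg)+2\,\mc T(\Vg,W-V)+\mc T(Y,Y)+2\,\mc T(\Vg,\Vw)\,.
$$
Then $\Res_{\ka_*}[\psi](\vphi)=\mc I_1+\dots+\mc I_5$, where, with integrals over $]0,T[\,\times\Omega$,
\begin{align*}
\mc I_1&=\iint\bigl(R_0\cdot\Phi-R_1:\nabla\Phi\bigr)\,,&
\mc I_2&=\iint\mc T(\Vg,\Vg):\nabla_h\nabla^\perp_h(S_N\vphi-\vphi)\,,\\
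\mc I_3&=2\iint\mc T(\Vg,W-V):\mc G\,,&
\mc I_4&=\iint\mc T(Y,Y):\mc G\,,\\
\mc I_5&=\iint\Bigl(2\,\mc T(\Vg,\Vw):\mc G+\frac\nu2\,\Vw^m\cdot\Delta\Phi^m\Bigr)\,.
\end{align*}
By \eqref{est:G} and Proposition \ref{p:red}, we have $|\mc I_1|\lesssim\veps^{2/3}N$, $|\mc I_2|\lesssim1/N$ and $|\mc I_3|\lesssim\veps^{1/4}$.

For $\mc I_4$, observe that $\mc ZY$ is bounded in $L^2_T(H^1)$, and that $\|\mc ZY\|_\ul\lesssim\veps^{1/4}$ by Propositions \ref{p:red} and \ref{p:waves}. The matrix $\mc G$ does not depend on $x^3$. So we can use Ladyzhenskaya's inequality on each horizontal section of each cell, and then \eqref{est:amalgam}:
$$
|\mc I_4|\lesssim\sum_Q\|\mc G\|_{L^\infty_T(L^2(Q))}\,\|\mc ZY\|_{L^2_T(L^2(Q))}\,\|\mc ZY\|_{L^2_T(H^1(Q))}\lesssim\|\mc ZY\|_\ul\,\|\mc ZY\|_{L^2_T(H^1)}\lesssim\veps^{1/4}\,.
$$

The last term is linear in the waves, and we exploit their oscillations in time. We have $\mc I_5=\iint\Vw\cdot\Theta$, with
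$$
\Theta:=2\sum_{i=1,2}\mc Z_i^*\bigl(\mc G\,\mc Z_i\Vg\bigr)+\frac\nu2\,(0,\Delta\Phi^m)\,.
$$
Since $\d_t\Vg$ is the projection of $\mc F$ onto ${\rm Ker}\,\mc A$, estimates \eqref{est:forces} and \eqref{est:G} give
$$
\|\Theta\|_{L^\infty_T(L^2)}\lesssim N\,,\qquad\qquad\|\d_t\Theta\|_{L^1_T(L^2)}\lesssim N^{5/2}\,.
$$
As $\Theta$ does not depend on $x^3$, we may replace $\Vw$ by $\mc P_0V$, where $\mc P_0$ is the projection onto the acoustic modes with $k=0$. On these modes $\mc A$ has an inverse of norm at most $1$, and $\mc P_0V=\veps\,\mc A^{-1}\mc P_0(\mc F-\d_tV)$. An integration by parts in time yields
$$
|\mc I_5|\lesssim\veps\Bigl(\bigl(1+\|\mc F\|_{L^1_T(L^2)}\bigr)\|\Theta\|_{L^\infty_T(L^2)}+\|\d_t\Theta\|_{L^1_T(L^2)}\Bigr)\lesssim\veps N^{5/2}=\veps^{3/8}\,.\qedhere
$$
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
For $s\in[0,1]$, let $\bar r_s:=(\Id-s\Delta_h)^{-1}\bar\psi$. The symbol of $\d_sL_s$ is bounded by $|\xi|^2$. The functions $\bar r_s$ and $s\,\d_s\bar r_s$ are obtained from $\bar\psi\in L^4_T(H^{3/2})$ by multipliers bounded by $1$, so $\d_s(s\nabla_h\bar r_s\otimes\nabla_h\bar r_s)$ is bounded in $L^2_T(L^2)$. Since $\Res_{\ka_0}[\bar\psi]=0$ and $\d_t\bar\psi$ is bounded in $L^2_T(L^2)$, we infer that
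$$
\|\Res_{\ka_*}[\bar\psi]\|_{\mc X'}+\|L_{\ka_*}\bar\psi(0)-\bar q_0\|_{H^{-2}}+\|c^{-2}\bar\psi-\bar r\|_{L^2_T(L^2)}\lesssim|\ka_*-\ka_0|\leq|\ka-\ka_0|+\veps^2\,.
$$
Then Lemma \ref{l:stab}, Proposition \ref{p:res} and Proposition \ref{p:red}(d) give
$$
\|\psi-\bar\psi\|_{L^2_T(H^1)}\lesssim\veps^{1/4}+|\ka-\ka_0|+\|q_0-\bar q_0\|_{H^{-2}}\,.
$$
On the other hand, by Proposition \ref{p:red}(a),(c) and Proposition \ref{p:waves},
$$
\|r-c^{-2}\psi\|_\ul+\bigl\|\sqrt\rho\,u-(\nabla_h^\perp\psi,0)\bigr\|_\ul\lesssim\veps^{1/4}\,.
$$
These three estimates imply \eqref{est:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conv}]
Let $\bar\psi_\veps$ solve \eqref{eq:QG} with parameter $\ka_0$ and with the initial potential vorticity of $(\rho_\veps,u_\veps)$. By Theorem \ref{th:rate}, it suffices to prove that the corresponding pairs $(\bar r_\veps,\bar u_\veps)$ converge to $(\bar r,\bar u)$ in $L^2_T(L^2_{\rm loc})$. As in Lemma \ref{l:QG}, the families $(\bar\psi_\veps)_\veps$ and $(\bar r_\veps)_\veps$ are relatively compact in $L^2_T(H^1_{\rm loc})$, and each limit point of the former solves \eqref{eq:QG} with datum $\bar q_0$. By uniqueness, it is $\bar\psi$.
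\end{proof}

\begin{rem}
In \cite{F}, strong convergence is stated for $\rho^{3/2}u$. When $\ka\geq\veps^2$, estimate \eqref{est:main} holds for this quantity as well. Indeed, with $I$ as in Section \ref{s:reduction}, $\|\rho-1\|_\infty^2$ is $O(\veps\dd^2)$ outside $I$ by \eqref{est:sup}, and $O(\dd)$ on $I$ by \eqref{est:sigma}. Hence $\|\rho-1\|_{L^2_T(L^\infty)}\lesssim\veps^{1/4}$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the rate}\label{s:sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{th:sharp}]
In this proof, constants may also depend on $a$. Let $k:=2^j\pi$, which is comparable to $\veps^{-1/4}$. We test the equations on an approximate inertial wave. The field $A(t,x^h):=a(x^h)\bigl(\cos(t/\veps),-\sin(t/\veps)\bigr)$ solves $\veps\d_tA+A^\perp=0$. Define
$$
v:=\bigl(A\cos(kx^3)\,,\ -k^{-1}\,{\rm div}_hA\,\sin(kx^3)\bigr)\,,\qquad p:=k^{-2}\,{\rm div}_h(A^\perp)\cos(kx^3)\,.
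$$
These functions are supported in $Q$, and they satisfy
$$
\div v=0\,,\qquad\qquad\veps\,\d_tv+e^3\times v+\nabla p=(\nabla_hp,0)\,.
$$
By the mass equation and \eqref{eq:mom}, the quantity $\mc J(t):=\int_\Omega(rp+\rho u\cdot v)\,dx$ is absolutely continuous, with
$$
\mc J'=\int_\Omega\Bigl(r\,\d_tp+\frac1\veps\,\rho u^h\cdot\nabla_hp+(\rho u\otimes u-\nu\rho Du):\nabla v-\ka\,\Delta r\,\nabla r\cdot v\Bigr)dx\,.
$$
By Lemma \ref{l:set}, the functions $\rho$, $r$ and $\rho u$ are bounded in $L^\infty_T(L^1(Q))$. Therefore $|\mc J'|\lesssim\veps^{-1}k^{-2}+k\,\dd\lesssim k^2+k\,\dd$, and
$$
|\mc J(t)-\mc J(0)|\lesssim k^2t+k\sqrt t\,.
$$
Now $\mc J(0)=b\,\|a\|_2^2/2$, where $b=1$ in case (A) and $b=1/j$ in case (B). Hence $\mc J(t)\geq\mc J(0)/2$ for $t\leq\delta\,b^2k^{-2}$, if $\delta>0$ is a small enough constant. Moreover $|\int rp|\lesssim k^{-2}$, which is negligible with respect to $b$ for small $\veps$. For almost all such $t$ we thus have
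$$
b\lesssim\int_Q\rho u\cdot v\lesssim\|\sqrt\rho\,u(t)\|_{L^2(Q)}\,.
$$
It follows that $\|\sqrt\rho\,u\|_{L^2(]0,T[\,\times Q)}\gtrsim b^2/k$, as claimed.
\end{proof}

\begin{rem}\label{r:kappa}
The term $|\ka-\ka_0|$ in \eqref{est:main} is needed too. Take $u_0=0$ and $\sqrt{\rho_0}=1+\veps a/2$, with $a\in\mc D(\R^2)$ radial, nonnegative and not identically zero; then $q_0=a$. The transport term in \eqref{eq:QG} vanishes on radial functions, so the solution is
$$
\psi_\ka(t)=\exp\bigl(-\tfrac\nu2\,t\,\Delta_h^2L_\ka^{-1}\bigr)L_\ka^{-1}a\,.
$$
At $\ka=0$ and $t=0$, its derivative in $\ka$ equals $-\Delta_h(\Id-\Delta_h)^{-2}a\neq0$. Hence $\|\nabla_h(\psi_\ka-\psi_0)\|_\ul\geq c_0\ka$ for small $\ka$. By Theorem \ref{th:rate}, applied with $\ka_0=\ka$, the distance between $\sqrt\rho\,u$ and $(\nabla_h^\perp\psi_0,0)$ is at least $c_0\ka-C\veps^{1/4}$. So, for $\ka=\veps^{2\alpha}$ with $0<\alpha<1/8$, the rate $\veps^{2\alpha}$ is attained.
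\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix -- Weak solutions are renormalized}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove here Proposition \ref{p:renorm}. The parameters $\veps$ and $\ka$ are fixed and no uniformity is required. All Lebesgue and Sobolev spaces in $x$ are understood locally.

\subsection{Integrability properties}

For $\rho\geq0$ with $\rho-1\in H^2(\Omega)$, one has the classical inequality
\begin{equation}\label{est:L4}
\int_\Omega\frac{|\nabla\rho|^4}{(1+\rho)^2}\leq C\int_\Omega|\nabla^2\rho|^2\,.
\end{equation}
It follows from the Cauchy-Schwarz inequality, since the left-hand side equals $\int(1+\rho)^{-1}\div(|\nabla\rho|^2\nabla\rho)$. By Sobolev embeddings and interpolation, we also have
$$
\rho\in L^\infty_T(L^6)\cap L^6_T(L^{18})\cap L^4_T(L^\infty)\,,\qquad\qquad\nabla\rho\in L^\infty_T(L^2)\cap L^2_T(L^6)\,.
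$$

By Korn's inequality, $u(t)\in H^1_{\rm loc}(\{\rho(t)>0\})$ for almost every $t$. Since $|u||\nabla\rho|=2\sqrt\rho\,|u||\nabla\sqrt\rho|$ is integrable, cutting off the vacuum by $1-\theta(n\rho)$ shows that
$$
D(\rho^su)=\rho^sDu+s\,\rho^{s-1}u\odot\nabla\rho\qquad\mbox{in }\mc D'(\Omega)\,,\quad\mbox{for all }s\geq1\,.
$$
For $s=1$, we get $\d_t\rho=-\rho\,\div u-u\cdot\nabla\rho\in L^1_T(L^1)$. For $s=3/2$, the right-hand side belongs to $L^2_T(L^{3/2})$. So $\rho^{3/2}u\in L^2_T(L^3)$ by the Korn and Sobolev inequalities, and
\begin{equation}\label{est:rho-u}
|\rho u|^2=|\sqrt\rho\,u|\,|\rho^{3/2}u|\in L^2_T(L^{6/5})\,.
\end{equation}
For $s=2$, we use $\rho^{3/2}\in L^4_T(L^{12})$ and $\rho u\in L^4_T(L^{12/5})$: the right-hand side belongs to $L^{4/3}_T(L^{12/7})$. As $\rho^{3/2}\in L^2_T(L^\infty)$, we conclude that
\begin{equation}\label{est:m}
m:=\rho^2u\in L^2_T(L^2)\cap L^{4/3}_T(L^4)\,.
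\end{equation}
Finally $f\in L^2_T(L^1)$, because $\nabla P(\rho)=2\rho^{\g/2}\,\rho^{(\g-1)/2}\nabla\sqrt\rho$.

\subsection{Renormalization in the density}

By definition, $\d_tm=\div\mc S+g$, where the previous properties show that
$$
\mc S:=\rho\Sigma-m\otimes u\in L^2_T(L^{6/5})\,,\qquad g:=-m\,\div u-\rho f-\Sigma\nabla\rho\in L^1_T(L^1)\,.
$$
Let $\beta\in\mc C^\infty_c(]0,\infty[)$ and $b:=\beta(\rho)/\rho$. Then $b$ is bounded and $\nabla b\in L^2_T(L^6)$. By \eqref{est:L4}, $\nabla b\in L^4_T(L^4)$, so
$$
\d_tb=-\rho\,b'(\rho)\,\div u-u\cdot\nabla b\in L^2_T(L^2)+L^4_T(L^{4/3})\,.
$$
Denoting by a subscript $\eta$ the mollification in $x$, we have
$$
\d_t(b\,m_\eta)=\div(b\,\mc S_\eta)-\mc S_\eta\nabla b+b\,g_\eta+m_\eta\,\d_tb\,,
$$
with initial value $b(\rho_0)(\rho_0^2u_0)_\eta$. By \eqref{est:m}, the factors of each product lie in dual spaces, so we can let $\eta\to0$. The two terms $m\,(u\cdot\nabla b)$ cancel, and what remains is \eqref{eq:beta}, with initial value $\beta(\rho_0)\rho_0u_0$.

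Now take $\beta=\theta(\rho/n)(1-\theta(n\rho))$ and let $n\to\infty$. Then $\beta\to\one_{\{\rho>0\}}$ and $\rho\beta'\to0$, pointwise and boundedly. The terms which contain $\beta'$ are dominated by a multiple of
$$
|\rho\beta'|\,\bigl(\rho|u||Du|+|Du||\nabla\rho|+|\Delta\rho||\nabla\rho|\bigr)\,,
$$
and the bracket is integrable. Since $f=0$ almost everywhere on $\{\rho=0\}$, we obtain \eqref{eq:mom}. This proves part (a).

\subsection{Renormalization in the velocity}

We need a chain rule, which rests on the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{l:chain}
Let $Y\in L^1_T(L^1)$ be vector valued, and assume that $\d_tY=\div\mc S+g$ with $\mc S\in L^2_T(L^2)$ and $g\in L^1_T(L^1)$. Let $\Lambda$ be a convex $\mc C^1$ function with bounded gradient, such that $\Lambda'(Y)\in L^2_T(H^1)$. Then, in $\mc D'(]0,T[\,\times\Omega)$,
$$
\d_t\Lambda(Y)=\div\bigl(\Lambda'(Y)\,\mc S\bigr)-\mc S:\nabla\bigl(\Lambda'(Y)\bigr)+\Lambda'(Y)\cdot g\,.
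$$
\end{lemma}

\begin{proof}
Let $\vphi\geq0$ be a test function, and let $\mc S^\tau$, $g^\tau$ be the averages of $\mc S$, $g$ between the times $t$ and $t+\tau$. By convexity, $\Lambda(Y(t+\tau))-\Lambda(Y(t))\geq\Lambda'(Y(t))\cdot(Y(t+\tau)-Y(t))$. Hence, for small $\tau>0$,
$$
\iint\vphi\,\frac{\Lambda(Y(t+\tau))-\Lambda(Y(t))}\tau\ \geq\ \iint\Bigl(\vphi\,\Lambda'(Y)\cdot g^\tau-\mc S^\tau:\nabla\bigl(\vphi\,\Lambda'(Y)\bigr)\Bigr)\,.
$$
For $\tau<0$ the inequality is reversed. It remains to let $\tau\to0$ from both sides.
\end{proof}

Assume now that $\ka<\veps^2$, so that $\sqrt\rho\,\nabla u\in L^2_T(L^2)$. Given $\Psi$, choose $\beta$ to be the square of a function in $\mc C^\infty_c(]0,\infty[)$, with $\beta(\rho)=1$ in a neighbourhood of the support of $\Psi$. Set $a(\rho):=\rho\beta(\rho)$, so that $|a'|\leq C\sqrt a$, and let $v:=a(\rho)u$ and $Y:=(\rho,v)$.

By \eqref{est:rho-u}, the term $a'(\rho)|u|^2|\nabla\rho|$ is integrable, and therefore so is $\div(v\otimes u)$. By the mass equation and \eqref{eq:beta}, $Y$ thus satisfies an equation as in Lemma \ref{l:chain}, with flux $(0,\beta\Sigma)$. Furthermore,
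$$
\frac{|\nabla v|}{\lan v\ran}\leq a(\rho)\,|\nabla u|+C\,|u|^{1/2}\,|\nabla\rho|\,\one_{\{a(\rho)>0\}}\,.
$$
The right-hand side belongs to $L^2_T(L^2)$, because $\sqrt\rho\,u\in L^\infty_T(L^2)$ and $\nabla\rho\in L^2_T(L^4)$.

Let $\Lambda_0(\rho,v):=\lan\rho\ran+\lan v\ran$ and $\Lambda_1(\rho,v):=\rho\,\Psi(\rho,v/\rho)$. The Hessian of $\Lambda_0$ is positive definite and $\Lambda_1$ has compact support, so $C\Lambda_0+\Lambda_1$ is convex for large $C$. By the previous bound, Lemma \ref{l:chain} applies to $\Lambda_0$ and to $C\Lambda_0+\Lambda_1$. By difference, its conclusion holds for $\Lambda_1$.

Now $\Lambda_1(Y)=\rho\Psi$, $\d_v\Lambda_1(Y)=\Psi_u$ and $\d_\rho\Lambda_1(Y)=\Psi+\rho\Psi_\rho-u\cdot\Psi_u$. Consequently
\begin{align*}
\d_t(\rho\Psi)=&-\bigl(\Psi+\rho\Psi_\rho-u\cdot\Psi_u\bigr)\,\div(\rho u)-\Psi_u\cdot\bigl(u\,\div(\rho u)+\rho\,u\cdot\nabla u+f\bigr)\\
&+\div(\Sigma\Psi_u)-\Sigma:\nabla(\Psi_u)\,,
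\end{align*}
which is \eqref{eq:renorm}. The proof of Proposition \ref{p:renorm} is complete.

\end{document}
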